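\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathpartir}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LJ}{\Lambda J}
\newcommand{\Jn}{\lambda J_n}
\newcommand{\db}{\mathrm{d}\beta}
\newcommand{\sJ}{{\cap}J}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\fv}{\operatorname{fv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\SN}{\operatorname{SN}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\sub}[2]{\{#1/#2\}}
\newcommand{\an}[1]{\langle #1\rangle}
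\newcommand{\lst}[1]{\operatorname{list}(#1)}
\newcommand{\emp}{[\,]}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}[1]{\textnormal{(\textsc{#1})}}
\newcommand{\ih}{\textit{i.h.}}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case} #1.\ }

\begin{document}

\title[Exact Reduction Lengths for Generalized Applications]
{Exact Reduction Lengths for the Lambda-calculus with Generalized Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use non-idempotent intersection types to measure exactly the longest reductions of two calculi with generalized applications: the calculus $\LJ$ of Joachimski and Matthes, and its distant variant $\Jn$. Espírito Santo, Kesner and Peyrot bounded the number of $\beta$-steps of both calculi by the size of a type derivation. Their bound leaves out the permutative steps of $\LJ$, and they asked for exact measures.
For $\LJ$ we give a system that characterizes strong normalization and whose tight derivations count exactly both kinds of steps. We deduce, for every $n$, the optimal bound on the total length provided by a derivation of size $n$ in the earlier system; it is asymptotic to $n^2/18$.
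For $\Jn$ we give a system in which the longest length is the \emph{greatest} weight of a derivation. We also show that deciding whether this length reaches a given number is NP-complete, even when a derivation in the earlier system is supplied. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, it is not the \emph{least} weight in any efficiently checkable system with derivations of polynomially related size.
\end{abstract}

\maketitle

\section{Introduction}

A generalized application $t(u,y.r)$ applies $t$ to $u$ and makes the result available in $r$ under the name $y$. It is the proof term for the general elimination of implication of von Plato~\cite{vP01}. The calculus $\LJ$ of Joachimski and Matthes~\cite{JM00,JM03} reduces such terms by a rule $\beta$ and a permutative rule $\pi$, which uncovers hidden redexes. The calculus $\Jn$ of Espírito Santo, Kesner and Peyrot~\cite{ESKP24} has the same terms and a single rule $\db$, which contracts hidden redexes at a distance.

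The main theorem of~\cite{ESKP24} concerns a system $\sJ$ of non-idempotent intersection types. A term is typable if and only if it is strongly normalizing in $\Jn$, and a derivation of size $n$ bounds the length of its reductions by $n$. The same terms are strongly normalizing in $\LJ$, where $n$ bounds the number of $\beta$-steps. Two questions remain. The $\pi$-steps are not bounded, and indeed $\pi$ does not preserve typings in $\sJ$. Moreover the bounds are not exact. For the $\lambda$-calculus, the length of the longest reduction can be read off suitable \emph{tight} derivations~\cite{BL13,AGK20}, and the conclusion of~\cite{ESKP24} asks whether such techniques extend to generalized applications.

We settle both questions. The answer to the second differs between the two calculi.

For $\LJ$, tight typing works and accounts for permutations as well. We define a system $\sE$ whose derivations have a weight $(b,p)\in\mathbb N^2$. It types exactly the strongly normalizing terms, and every reduction has at most $b$ $\beta$-steps and at most $p$ $\pi$-steps. Every typable term has a tight derivation, and for any tight derivation one reduction attains both numbers (Theorem~\ref{t:LJ}). There are two ingredients: the head of an application is typed only once, and each type records how many arguments are pending.

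This lets us find the best bounds that $\sJ$ itself can give. Write $n-1=3k+e$ with $0\le e\le 2$. Over all terms having a $\sJ$-derivation of size at most $n$, the greatest length of a reduction is exactly
\[
\binom k2+\min(k,e)\quad\text{in }\LJ,
\qquad\qquad
\Big\lfloor\frac{n-1}4\Big\rfloor\quad\text{in }\Jn
\]
(Theorem~\ref{t:optimal}).

For $\Jn$ there is a conflict that does not arise in $\LJ$. A redex may be postponed so that it gets duplicated, or contracted early so that it creates work in a subterm about to be erased. We define a system $\sL$ whose types record \emph{where} each variable is used, and whose derivations choose where each application is contracted. For every term, the supremum of the weights of its derivations equals the supremum of the lengths of its reductions (Theorem~\ref{t:Jn}). So the measure is exact, but it is a maximum over derivations, and strong normalization is expressed by boundedness of the weights. There is a reason for this change of form: finding the best schedule is NP-hard, already for terms with a $\sJ$-derivation of linear size (Theorem~\ref{t:NP}). Unless $\mathrm{NP}=\mathrm{coNP}$, exact upper bounds for $\Jn$ have no polynomial certificates of any kind (Corollary~\ref{c:nocert}).

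\smallskip\noindent\textbf{Plan of the paper.}
Section~\ref{s:calculi} recalls the calculi and system $\sJ$. Section~\ref{s:tight} gives the exact measure for $\LJ$, and Section~\ref{s:optimal} the optimal bounds for $\sJ$. Section~\ref{s:located} gives the exact measure for $\Jn$ and compares the two calculi. Section~\ref{s:hard} proves the hardness result. Section~\ref{s:conclusion} discusses related and future work.

\section{Calculi with Generalized Applications}\label{s:calculi}

\subsection{Syntax}

Terms, generalized arguments and distant contexts are given by
\[
t,u,r,s::=x\mid\lambda x.t\mid tS
\qquad S::=(u,y.r)
\qquad \D::=\diamond\mid t(u,y.\D).
\]
In $t(u,y.r)$ we call $t$ the \textbf{head}, $u$ the \textbf{argument} and $r$ the \textbf{continuation}; the variable $y$ is bound in $r$. Bound variables are always taken fresh, and $\_$ stands for a binder without occurrences. We write $\vec S$ for a possibly empty sequence of generalized arguments, $|t|$ for the number of constructors of $t$, $\sub uxt$ for substitution, and $\I$ for $\lambda x.x$. A term $\D\an{\lambda x.s}$ has an \textbf{abstraction shape}. The following rules are closed under all contexts:
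\begin{align*}
(\lambda x.s)(u,y.r)&\to_\beta\sub{\sub uxs}yr,\\
t(u,y.r)S&\to_\pi t(u,y.rS),\\
\D\an{\lambda x.s}(u,y.r)&\to_{\db}\sub{\sub ux\D\an s}yr.
\end{align*}
The calculus $\LJ$ uses $\beta$ and $\pi$, and $\Jn$ uses $\db$.

Let $\len t_{\mathcal R}\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of the $\mathcal R$-reductions from $t$. By König's lemma it is finite exactly when $t$ is strongly normalizing, written $t\in\SN(\mathcal R)$. Let $\len t^\beta_{\beta,\pi}$ and $\len t^\pi_{\beta,\pi}$ be the suprema of the numbers of $\beta$-steps and of $\pi$-steps in the $(\beta,\pi)$-reductions from $t$.

\subsection{The System $\sJ$}

The types of~\cite{ESKP24} are $\sigma,\tau::=a\mid\M\to\sigma$, where $a$ is a constant and $\M$ a finite multiset of types. Multiset union is written $\sqcup$. An environment maps variables to multisets, almost all empty. Pointwise union of environments is written $\uplus$, or with a semicolon when the domains are disjoint. The \textbf{choice operator} is given by $\#(\M)=\M$ if $\M\neq\emp$, while $\#(\emp)$ is an arbitrary singleton. The rules are:
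\begin{mathpar}
\inferrule{ }{x:[\sigma]\vdash x:\sigma}\,\rn{var}
\and
\inferrule{\Gamma;x:\M\vdash s:\sigma}{\Gamma\vdash\lambda x.s:\M\to\sigma}\,\rn{abs}
\and
\inferrule{(\Gamma_i\vdash t:\sigma_i)_{i\in I}\\ I\ne\emptyset}
{\uplus_{i}\Gamma_i\vdash t:[\sigma_i]_{i\in I}}\,\rn{many}
\and
\inferrule{\Pi\vdash t:\#([\M_i\to\tau_i]_{i\in I})\\
\Theta\vdash u:\#(\sqcup_{i\in I}\M_i)\\
\Gamma;y:[\tau_i]_{i\in I}\vdash r:\sigma}
{\Pi\uplus\Theta\uplus\Gamma\vdash t(u,y.r):\sigma}\,\rn{app}
\end{mathpar}
The \textbf{size} of a derivation is its number of rules other than \rn{many}. Every subterm occurrence is typed at least once, so a derivation for $t$ has size at least $|t|$. We use only the following results of~\cite[Section~4]{ESKP24}: the relevance lemma, the substitution lemma, and the lemma on the typing behavior of $\pi$.

\begin{lem}[\cite{ESKP24}]\label{l:known}
In $\sJ$:
\begin{enumerate}
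\item If $\Gamma\vdash t:\sigma$ is derivable, then $\dom\Gamma=\fv(t)$.
\item If $x\in\fv(t)$, and $\Gamma;x:\M\vdash t:\sigma$ and $\Theta\vdash u:\M$ have derivations of sizes $n$ and $m$, then $\Gamma\uplus\Theta\vdash\sub uxt:\sigma$ has one of size $n+m-|\M|$.
\item If $\Gamma\vdash t(u,y.r)S:\sigma$ has a derivation of size $n$, then $\Gamma'\vdash t(u,y.rS):\sigma$ has one of size at most $n$, for some $\Gamma'$.
\end{enumerate}
\end{lem}

\subsection{Long Reductions in $\Jn$}

Two examples show what an exact measure for $\db$ must account for. In all examples, $z$ is a free variable.

\begin{exa}[Duplication of the head]
Let $t=\I(z,\_.\I)(z,x.z(x,\_.x))$. Contracting the inner redex first normalizes $t$ in two steps. Contracting the outer one first gives $z(\I(z,\_.z),\_.\I(z,\_.z))$, and three steps in all.
\end{exa}

\begin{rem}
The recursive equalities for $\len\cdot_{\db}$ that precede the soundness lemma in~\cite[Section~4.2]{ESKP24} give the value $2$ on this term, so they do not hold in general. The bound they were used for is correct: Lemma~\ref{l:dbbound} proves a sharper one without them.
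\end{rem}

We define \textbf{lists}, \textbf{tests} and \textbf{gates} by
\begin{gather*}
\lst{t_1,\dots,t_m}=z(t_1,\_.\cdots z(t_m,\_.z)\cdots),\qquad T(s)=s(z,\_.z),\\
G(W,s)=(\lambda\_.\lambda\_.s)(W,q.q).
\end{gather*}
A test $T(y)$ is normal, whereas $T(\I)\to z$. A gate does not have an abstraction shape. It acquires one by erasing its argument: $G(W,s)\to\lambda\_.s$.

\begin{exa}[Early or late]\label{e:conflict}
Let $U$ be a list of $k$ tests $T(\I)$ and $W$ a list of $m$ tests $T(y)$. Put
\[
B=(\lambda\_.\I)(U,y.G(W,z)),\qquad t=B(z,x.\lst{x,x}).
\]
We may normalize $U$, substitute for $y$, normalize $W$, and then contract the gate and the outer application. This takes $k+m+3$ steps. We may instead contract the gate and the outer application first, which erases $W$ but duplicates the redex binding $y$. This gives $2k+4$ steps. Which schedule is longer depends on $k$ and $m$.
\end{exa}

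\section{Tight Types for $\LJ$}\label{s:tight}

We first describe a particular reduction of each strongly normalizing term. We then give a typing system in which every derivation bounds all reductions and every tight derivation measures that particular one.

\subsection{Decomposition of Terms}

Let $h$ range over variables and abstractions. The following table is a variant of the inductive characterization of $\SN(\beta,\pi)$ in~\cite{Mat00,JM03}. Exactly one line applies to each term, and assigns to it a cost in $\mathbb N^2$ and a list of components.
\[
\begin{array}{llcl}
&\text{term}&\text{cost}&\text{components}\\ \hline
(\mathsf v)&x&(0,0)&\text{none}\\
(\mathsf l)&\lambda x.s&(0,0)&s\\
(\mathsf p)&h(u,y.r)S\vec S&(0,1)&h(u,y.rS)\vec S\\
(\mathsf n)&x(u,y.r)&(0,0)&u,\ r\\
(\mathsf b_1)&(\lambda x.s)(u,y.r),\ y\notin\fv(r)&(1,0)&r,\ s,\ u\\
(\mathsf b_2)&(\lambda x.s)(u,y.r),\ y\in\fv(r),\ x\notin\fv(s)&(1,0)&\sub syr,\ u\\
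(\mathsf b_3)&(\lambda x.s)(u,y.r),\ y\in\fv(r),\ x\in\fv(s)&(1,0)&\sub{\sub uxs}yr
\end{array}
\]
The \textbf{tree} of $t$ has root $t$, with the trees of the components of $t$ as immediate subtrees. When it is finite, the \textbf{total cost} of $t$ is the sum of the costs of its nodes.

\begin{lem}\label{l:tree}
If $t\in\SN(\beta,\pi)$, then its tree is finite. If its total cost is $(b,p)$, then some reduction from $t$ to normal form has exactly $b$ $\beta$-steps and $p$ $\pi$-steps.
\end{lem}
\begin{proof}
Each component is a one-step reduct or a proper subterm, so we may use lexicographic induction on $(\len t_{\beta,\pi},|t|)$. In cases $(\mathsf l)$ and $(\mathsf n)$, normalize the components in place. In case $(\mathsf p)$, perform the $\pi$-step and continue. In cases $(\mathsf b_i)$, first normalize in place the components other than the first. The $\beta$-step at the root erases them and yields the first component, from which we continue.
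\end{proof}

\subsection{The Typing System}

The shapes and types of system $\sE$ are
\[
A::=\bullet\mid\an{\M_i\to\sigma_i}_{i\le k}\quad(k\ge0),
\qquad\qquad \sigma,\tau,\rho::=A^d\quad(d\in\mathbb N),
\]
where $\M_i$ is a finite multiset of types and indices $i\le k$ start at $1$. The shape $\bullet$ is meant for terms that never become abstractions. A list of arrows describes all the calls made to one abstraction. The \textbf{depth} $d$ counts pending generalized arguments. We keep rule \rn{many} and the choice operator, and add:
\begin{mathpar}
\inferrule{d\le e}{\Gamma\uplus x:[A^e]\vdash x:A^d}\,\rn{var}
\and
\inferrule{\Gamma;x:\M\vdash s:\rho}{\Gamma\vdash\lambda x.s:\an{}^d}\,\rn{abs0}
\and
\inferrule{(\Gamma_i;x:\M_i\vdash s:\sigma_i)_{i\le k}\\k\ge1}
{\uplus_i\Gamma_i\vdash\lambda x.s:\an{\M_i\to\sigma_i}_{i\le k}^d}\,\rn{abs}
\and
\inferrule{\Pi\vdash t:\an{\M_i\to\tau_i}_{i\le k}^{d+1}\\
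\Theta\vdash u:\#(\sqcup_i\M_i)\\
\Gamma;y:[\tau_i]_{i\le k}\vdash r:A^d}
{\Pi\uplus\Theta\uplus\Gamma\vdash t(u,y.r):A^d}\,\rn{app}
\and
\inferrule{\Pi\vdash t:\bullet^{d+1}\\ \Theta\vdash u:\rho\\ \Gamma;y:\M\vdash r:A^d}
{\Pi\uplus\Theta\uplus\Gamma\vdash t(u,y.r):A^d}\,\rn{stuck}
\end{mathpar}
The \textbf{weight} of a derivation is the sum of $(1,d)$ over its rules \rn{app} and of $(0,d)$ over its rules \rn{stuck}, where $d$ is the depth of the conclusion of the rule. Weights are ordered componentwise. Every subterm occurrence is again typed at least once, so the environment of a derivable sequent mentions every free variable of its subject.

\begin{defi}[Tight derivations]
A multiset or environment is \textbf{neutral} if it contains only types of the form $\bullet^d$. The \textbf{final} types are $\bullet^0$ and $\an{}^0$. A derivation is \textbf{sharp} if:
\begin{enumerate}
\item in every \rn{var}, $\Gamma$ is empty and $d=e$;
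\item in every \rn{abs0} and \rn{stuck}, $\M$ is neutral and $\rho$ is final;
\item every type chosen for $\#(\emp)$ is final.
\end{enumerate}
It is \textbf{tight} if it is sharp and its conclusion has a neutral environment and a final type.
\end{defi}

A sharp derivation of $\Gamma\vdash t:\sigma$ satisfies $\dom\Gamma=\fv(t)$.

\subsection{Characterization and Exact Measure}

\begin{lem}\label{l:Ebasic}
Let $\Gamma\vdash t:A^e$ have a derivation of weight $w$.
\begin{enumerate}
\item (Weakening) Every $\Gamma\uplus\Gamma'\vdash t:A^e$ has a derivation of weight $w$.
\item (Lowering) If $d\le e$, then $\Gamma\vdash t:A^d$ has a derivation of weight at most $w$.
\item (Substitution) Let $\Gamma=\Gamma_0;x:[\rho_j]_{j\in J}$, and let each $\Theta_j\vdash u:\rho_j$ have a derivation of weight $w_j$. Then $\Gamma_0\uplus(\uplus_j\Theta_j)\vdash\sub uxt:A^e$ has a derivation of weight at most $w+\sum_jw_j$.
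\end{enumerate}
\end{lem}
\begin{proof}
For (1), add $\Gamma'$ to one axiom. Item (2) is by induction on the derivation. Axioms and abstraction rules allow the smaller depth, and for the two application rules we use the \ih\ on the first and third premises. For (3), the axioms with subject $x$ use pairwise distinct members $\rho_j$ of the multiset. Replace each of them by the corresponding derivation of $u$, lowered by (2). Then delete all assumptions on $x$ and restore the missing assumptions by (1).
\end{proof}

\begin{lem}[Subject reduction]\label{l:Esr}
Let $\Gamma\vdash t:\sigma$ have a derivation of weight $w$. If $t\to_\beta t'$ (resp.\ $t\to_\pi t'$), then $\Gamma\vdash t':\sigma$ has a derivation of weight at most $w-(1,0)$ (resp.\ $w-(0,1)$).
\end{lem}
\begin{proof}
The redex is the subject of at least one subderivation, and we transform each of them without changing its environment or type. So it suffices to treat root steps.

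\case{$t=(\lambda x.s)(u,y.r)$}
An abstraction cannot have shape $\bullet$, so the last rule is \rn{app}. If $k=0$, then $y\notin\fv(r)$ and $t'=r$, and we weaken the third premise. Otherwise the head is typed by \rn{abs}. Substitute in its $i$-th premise the derivations of $u$ that correspond to $\M_i$, then substitute the $k$ results in the derivation of $r$. If all the $\M_i$ are empty, the derivation of $u$ is dropped and we weaken. In each case the last \rn{app} has disappeared.

\case{$t=t_0(u,y.r)S$ and $\sigma=A^d$}
The last rule $R_2$ is an application rule of depth $d$. Its first premise types $t_0(u,y.r)$ with some $A_1^{d+1}$, by an application rule $R_1$ whose premises give $t_0$ a type $A_0^{d+2}$ and $r$ the type $A_1^{d+1}$. Apply $R_2$ directly to this derivation of $r$, obtaining $rS:A^d$ with the same assumption on $y$. Lower the type of $t_0$ to $A_0^{d+1}$ and apply $R_1$ at depth $d$. This derives $\Gamma\vdash t_0(u,y.rS):A^d$. The contribution of $R_1$ has dropped by $(0,1)$, and no other contribution has grown.
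\end{proof}

\begin{lem}[Tight decomposition]\label{l:Etight}
Let $t$ have cost $c$ and components $t_1,\dots,t_m$. Then $t$ has a tight derivation of weight $w$ if and only if the $t_j$ have tight derivations of weights $w_j$ with $w=c+\sum_jw_j$.
\end{lem}
\begin{proof}
We first note that substitution is exact and reversible on sharp derivations. The axioms for a variable $x$ correspond bijectively to the members of its multiset, with the same types. Replacing them by sharp derivations of $u$ gives a sharp derivation of the substituted term, and weights and environments add up. Conversely, a sharp derivation of $\sub uxs$ can be cut at the subderivations of the substituted occurrences of $u$, each being replaced by an axiom for $x$. We call these operations grafting and cutting. They change no type and no multiset of a bound variable, which is why they preserve sharpness.

\case{$(\mathsf v)$}
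All derivations have weight $(0,0)$, and $x:[\bullet^0]\vdash x:\bullet^0$ is tight.

\case{$(\mathsf l)$}
A tight derivation has type $\an{}^0$ and ends with \rn{abs0}, whose premise is tight. Conversely, \rn{abs0} at depth $0$ preserves tightness.

\case{$(\mathsf n)$}
The environment is neutral, so $x$ has shape $\bullet$ and the last rule is \rn{stuck} at depth $0$. Its premises for $u$ and $r$ are tight. Conversely, tight derivations of $u$ and $r$ combine with $x:[\bullet^1]\vdash x:\bullet^1$.

\case{$(\mathsf p)$}
Application rules type their head once, so $h(u,y.r)S$ is the subject of exactly one subderivation. Exchange its last two rules as in Lemma~\ref{l:Esr}. If $h$ is an abstraction, lowering it changes only the depth in its last rule. If $h$ is a variable, it is free in $t$, so it has shape $\bullet$; we change its depth on both sides of its axiom, and the environment stays neutral. The result is tight, and the weight drops by exactly $(0,1)$. The exchange can be reversed on any tight derivation of $h(u,y.rS)\vec S$: since $y\notin\fv(S)$, all assumptions on $y$ come from $r$, and the depth of $h$ can be raised in the same way.

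\case{$(\mathsf b_1)$}
A tight derivation ends with \rn{app} at depth $0$, with $k=0$, and the head is typed by \rn{abs0}. The remaining subderivations are tight derivations of $s$, $u$ and $r$. Any three such derivations can be assembled in this way.

\case{$(\mathsf b_2)$ and $(\mathsf b_3)$}
A tight derivation ends with \rn{app} at depth $0$, with $k\ge1$, and the head is typed by \rn{abs}. In case $(\mathsf b_2)$ all the $\M_i$ are empty and $u$ has a single, tight derivation. In case $(\mathsf b_3)$ none is empty. Grafting gives a tight derivation of the contractum, and only the weight $(1,0)$ of the last rule is lost. Conversely, cut a tight derivation of the contractum at the substituted occurrences of $\sub uxs$, obtaining $k\ge1$ derivations. In case $(\mathsf b_3)$ cut these again at the occurrences of $u$; in case $(\mathsf b_2)$ use the given tight derivation of $u$. Conclude by \rn{abs} at depth $1$ and \rn{app} at depth $0$.
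\end{proof}

\begin{thm}[Exact measure for $\LJ$]\label{t:LJ}
The following are equivalent: (i) $t\in\SN(\beta,\pi)$; (ii) the tree of $t$ is finite; (iii) $t$ has a tight derivation; (iv) $t$ is $\sE$-typable. Every derivation of $t$, of weight $(b,p)$, satisfies
\[
\len t^\beta_{\beta,\pi}\le b,\qquad\len t^\pi_{\beta,\pi}\le p,\qquad\len t_{\beta,\pi}\le b+p.
\]
For every tight derivation these are equalities, and $(b,p)$ is the total cost of $t$.
\end{thm}
\begin{proof}
Lemma~\ref{l:Esr} gives the inequalities, hence (iv)$\Rightarrow$(i). Lemma~\ref{l:tree} gives (i)$\Rightarrow$(ii). If the tree is finite, induction on it with Lemma~\ref{l:Etight} shows that tight derivations exist and that their weight is the total cost. Thus (ii)$\Rightarrow$(iii)$\Rightarrow$(iv), and the reduction of Lemma~\ref{l:tree} attains the three bounds.
\end{proof}

\section{Optimal Bounds from $\sJ$-Derivations}\label{s:optimal}

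We return to system $\sJ$ and determine what the size of a derivation says about each calculus.

\begin{lem}\label{l:dbbound}
If $t$ has a $\sJ$-derivation of size $n$, then $\len t_{\db}\le(n-1)/4$, and every $\db$-reduct of $t$ has size at most $n$.
\end{lem}
\begin{proof}
Extend $\sJ$ with axioms $\Gamma\uplus x:[\sigma]\vdash x:\sigma$, so that environments can be weakened without adding rules. We claim that a $\db$-step preserves the environment and the type, while strictly decreasing the size, the number of rules \rn{app}, and the number of rules \rn{abs}.

As every subterm is typed, it suffices to consider a root redex $\D\an{\lambda x.s}(u,y.r)$. If $I=\emptyset$ in the last rule, then $y\notin\fv(r)$ and we weaken the third premise. This drops the last \rn{app} and the rule \rn{abs} typing $\lambda x.s$. Otherwise, each derivation of $\D\an{\lambda x.s}:\M_i\to\tau_i$ reaches a rule \rn{abs} through the third premises of the rules typing $\D$. Deleting this \rn{abs} gives a derivation of $\D\an s:\tau_i$ with the assumption $x:\M_i$. Substitute first for $x$ and then for $y$ as in Lemma~\ref{l:Ebasic}(3), using each subderivation at most once, and weaken. This proves the claim, and hence the bound on the size of reducts.

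Let the initial derivation have $K$ rules \rn{app} and $L$ rules \rn{abs}. Each \rn{app} has three premises, so there are at least $2K+1$ axioms. Thus $n\ge3K+L+1$, and $\len t_{\db}\le\min(K,L)\le(n-1)/4$.
\end{proof}

For a term with a finite tree, let $K(t)$ be the number of nodes of kind $(\mathsf n)$ or $(\mathsf b_i)$. The components of such a node contain together at most one application fewer than the node, and the other lines of the table preserve the number of applications. So $t$ contains at most $K(t)$ applications.

\begin{lem}\label{l:count}
If $t$ has a $\sJ$-derivation of size $n$, then its tree is finite and each node has a derivation of size at most $n$. Its total cost $(b,p)$ satisfies
\[
3K(t)+b\le n-1\qquad\text{and}\qquad p\le\binom{K(t)}2.
\]
\end{lem}
\begin{proof}
By induction on $n$. Variables and abstractions are immediate. Otherwise $t=h(u,y.r_0)S_1\cdots S_m$, and $m$ nodes of kind $(\mathsf p)$ lead to $t'=h(u,y.r)$ with $r=r_0S_1\cdots S_m$. At each of these steps we apply Lemma~\ref{l:known}(3) to all the subderivations of the $\pi$-redex. No binder lies above it, so changes of environment are harmless. Thus $t'$ has a derivation of size $n'\le n$.

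We now type the components of $t'$, using Lemma~\ref{l:known}(1) to determine which multisets are empty and Lemma~\ref{l:known}(2) to substitute. Let $n_j$ be the size obtained for the $j$-th component, and let $I$ and $\M_i$ be those of the last rule. Then:
\[
\begin{array}{ll}
(\mathsf n)&n'\ge2+n_1+n_2;\\
(\mathsf b_1)&n'=2+n_1+n_2+n_3;\\
(\mathsf b_2)&n'=1+2|I|+n_1+n_2,\quad\text{with }I\ne\emptyset;\\
(\mathsf b_3)&n'=1+2|I|+\sum_i|\M_i|+n_1,\quad\text{with $I$ and all $\M_i$ non-empty.}
\end{array}
\]
So $n'-1$ exceeds $\sum_j(n_j-1)$ by at least $3$ in the first case, and by at least $4$ in the others. The \ih\ applies to the components $t_j$, and gives everything except the bound on $p$. For that bound, $m+1\le K(t)$ and $\sum_jK(t_j)=K(t)-1$, so
\[
p\le m+\sum_j\binom{K(t_j)}2\le K(t)-1+\binom{K(t)-1}2=\binom{K(t)}2.\qedhere
\]
\end{proof}

\begin{thm}[Optimal bounds]\label{t:optimal}
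Let $n=3k+e+1$ with $k\ge0$ and $0\le e\le2$. Over the terms $t$ having a $\sJ$-derivation of size at most $n$,
\[
\max_t\len t_{\beta,\pi}=\binom k2+\min(k,e)
\qquad\text{and}\qquad
\max_t\len t_{\db}=\Big\lfloor\frac{n-1}4\Big\rfloor.
\]
\end{thm}
\begin{proof}
Let $K=K(t)$. By Theorem~\ref{t:LJ} and Lemma~\ref{l:count}, $\len t_{\beta,\pi}\le\binom K2+b$, where $b\le K$ and $3K+b\le3k+e$. In particular $K\le k$. If $K=k$, then $b\le\min(k,e)$. If $K<k$, then $\binom K2+b\le\binom{K+1}2\le\binom k2$.

To attain the bound, take $h_0(z,\_.h_1)\cdots(z,\_.h_k)$, where $h_j=\I$ for $j<\min(k,e)$ and $h_j=z$ otherwise. Typing every subterm once gives a derivation of size $3k+1+\min(k,e)\le n$. In the tree, each $h_j$ with $j<k$ becomes the head of $k-j$ generalized arguments. It contributes $k-j-1$ $\pi$-steps, and one $\beta$-step if it is $\I$.

For $\db$ the upper bound is Lemma~\ref{l:dbbound}. The terms $t_0=z$ and $t_{j+1}=\I(z,\_.t_j)$ attain it, as $t_j$ has a derivation of size $4j+1$ and a reduction of length $j$.
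\end{proof}

\section{Located Types for $\Jn$}\label{s:located}

By Example~\ref{e:conflict}, an exact system for $\db$ must allow an application to be contracted either before or after it is copied. It must also ensure that the variable bound by the application is not used before that moment. We record moments as positions in types.

\subsection{The Typing System}

The types of system $\sL$, their sets of \textbf{positions}, and \textbf{uses} are defined together.
\begin{itemize}
\item $\star$ is a type, and $\Pos(\star)=\{\eps\}$.
\item If $k\ge0$ and, for each $i\le k$, $\sigma_i$ is a type and $\M_i$ is a finite multiset of uses over $\sigma_i$, then $\sigma=\an{\M_i\to\sigma_i}_{i\le k}$ is a type. Its positions are $\eps$ and the words $ip$ with $i\le k$ and $p\in\Pos(\sigma_i)$.
\item A use over $\sigma$ is a pair $(\tau,f)$, where $\tau$ is a type and $f:\Pos(\tau)\to\Pos(\sigma)$ is monotone for the prefix order.
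\end{itemize}
The type $\star$ asks nothing of a term. A list of $k$ arrows asks it to reach an abstraction shape, after which it is copied $k$ times. Position $\eps$ is the stage before copying, and positions $ip$ are the stages of the $i$-th copy. A use $(\tau,f)$ says that stage $p$ of a term of type $\tau$ takes place during stage $f(p)$ of the surrounding term.

An environment over $\sigma$ maps variables to multisets of uses over $\sigma$. A monotone map $g:\Pos(\sigma)\to\Pos(\sigma')$ acts on uses by $g(\tau,f)=(\tau,g\circ f)$, and so on multisets and environments. We need three kinds of maps:
\[
o:\eps\mapsto\eps\ \text{ (with domain $\{\eps\}$)},\qquad
\iota_i:p\mapsto ip,\qquad
[f_1,\dots,f_k]:\ \eps\mapsto\eps,\ \ ip\mapsto f_i(p).
\]
There are three forms of sequents: $\Gamma\vdash t:\sigma$, the multiset sequent $\Gamma\vdash_\sigma u:\M$, and the \textbf{call} $\Gamma\vdash_\sigma(t,u):\N$. In each of them $\Gamma$, $\M$ and $\N$ are over $\sigma$. A call states that applying $t$ to $u$ supplies the uses $\N$. In this section $\#(\emp)=[(\star,o)]$.
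\begin{mathpar}
\inferrule{ }{x:[(\sigma,\mathrm{id})]\vdash x:\sigma}\,\rn{var}
\and
\inferrule{ }{\emptyset\vdash x:\star}\,\rn{skip}
\and
\inferrule{(\Gamma_j\vdash u:\tau_j)_{j\in J}}
{\uplus_jf_j\Gamma_j\vdash_\sigma u:[(\tau_j,f_j)]_{j\in J}}\,\rn{many}
\and
\inferrule{\Gamma\vdash s:\star\\x\notin\dom\Gamma\\\sigma\in\{\star,\an{}\}}
{\Gamma\vdash\lambda x.s:\sigma}\,\rn{abs0}
\and
\inferrule{(\Gamma_i;x:\M_i\vdash s:\sigma_i)_{i\le k}\\k\ge1}
{\uplus_i\iota_i\Gamma_i\vdash\lambda x.s:\an{\M_i\to\sigma_i}_{i\le k}}\,\rn{abs}
\and
\inferrule{\Delta\vdash_\sigma(t,u):\N\\\Gamma;y:\N\vdash r:\sigma}
{\Delta\uplus\Gamma\vdash t(u,y.r):\sigma}\,\rn{app}
\and
\inferrule{\Pi\vdash t:\star\\\Theta\vdash u:\star}
{o\Pi\uplus o\Theta\vdash_\sigma(t,u):\emp}\,\rn{idle}
\and
\inferrule{\Pi\vdash t:\an{\M_i\to\tau_i}_{i\le k}\\
\Theta\vdash_\sigma u:\#(\sqcup_if_i\M_i)}
{[f_1,\dots,f_k]\Pi\uplus\Theta\vdash_\sigma(t,u):[(\tau_i,f_i)]_{i\le k}}\,\rn{fire}
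\and
\inferrule{(\Delta_i\vdash_{\sigma_i}(t,u):\N_i)_{i\le k}\\
\sigma=\an{\M_i\to\sigma_i}_{i\le k}\\k\ge1}
{\uplus_i\iota_i\Delta_i\vdash_\sigma(t,u):\sqcup_i\iota_i\N_i}\,\rn{delay}
\end{mathpar}
We allow $J=\emptyset$ in \rn{many} and $k=0$ in \rn{fire}. The three rules for calls say that the application is never contracted, is contracted at the current stage, or is passed on to the copies. The \textbf{weight} of a derivation is its number of rules \rn{fire}. We write $\vdash^n$ for derivability with weight $n$.

Three facts follow by immediate inductions. The environment of a derivable sequent mentions only free variables of its subject. In a derivation of $\Gamma\vdash t:\sigma$, every subterm occurrence of $t$ is typed at least once. Finally, \rn{skip}, \rn{abs0}, \rn{idle} and \rn{app} give the \textbf{trivial derivations}
\[
\emptyset\vdash^0t:\star,\qquad
\emptyset\vdash^0_\sigma(t,u):\emp,\qquad
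\emptyset\vdash^0\D\an{\lambda x.s}:\an{}
\]
for all terms and all $\sigma$.

\begin{exa}
In Example~\ref{e:conflict}, give $B$ the type $\an{\emp\to\star,\emp\to\star}$. The variable $q$ of the gate is used at position $\eps$, so the gate is typed with \rn{fire}, and all uses made by $W$ are located at $\eps$. If $W$ uses $y$, the call binding $y$ therefore cannot be delayed. If $W$ does not use $y$, that call can be delayed, and $U$ is then typed twice.
\end{exa}

\begin{lem}[Substitution and anti-substitution]\label{l:Lsub}
Let $x\notin\fv(u)$. Then $\Gamma\vdash^n\sub uxt:\sigma$ if and only if
\[
\Gamma_0;x:\M\vdash^{n_0}t:\sigma\qquad\text{and}\qquad\Theta\vdash^{n_1}_\sigma u:\M
\]
for some $\M$, with $\Gamma=\Gamma_0\uplus\Theta$ and $n=n_0+n_1$.
\end{lem}
\begin{proof}
Each rule forms its environment by removing the bound variable, applying a monotone map to the environment of each premise, and taking the union. For a node $\nu$ of type $\tau_\nu$ in a derivation, let $f_\nu:\Pos(\tau_\nu)\to\Pos(\sigma)$ be the composite of the maps on the path from $\nu$ to the conclusion. In a derivation of $t$, the multiset of $x$ is then $[(\tau_\nu,f_\nu)]_\nu$, where $\nu$ ranges over the axioms \rn{var} for $x$.

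From right to left, replace each such axiom by the corresponding premise $\Theta_\nu\vdash u:\tau_\nu$ of \rn{many}, and each \rn{skip} for $x$ by the trivial derivation of $u$. The multisets of bound variables do not change, so all rules remain valid. The final environment is $\Gamma_0\uplus(\uplus_\nu f_\nu\Theta_\nu)=\Gamma_0\uplus\Theta$. From left to right, replace each subderivation $\Theta_\nu\vdash u:\tau_\nu$ of a substituted occurrence of $u$ by an axiom \rn{var} for $x$, and collect these subderivations by \rn{many} with the maps $f_\nu$.
\end{proof}

\subsection{From Reductions to Derivations}

\begin{lem}[Distance]\label{l:Ldist}
Let $k\ge1$, let $x$ not occur in $\D$, and let $\Pi_i;x:\M_i\vdash^{n_i}\D\an s:\tau_i$ for each $i\le k$. Then
$\uplus_i\iota_i\Pi_i\vdash^{\sum_in_i}\D\an{\lambda x.s}:\an{\M_i\to\tau_i}_{i\le k}$.
\end{lem}
\begin{proof}
By induction on $\D$. For $\D=\diamond$ this is \rn{abs}. For $\D=t(u,y.\D')$, the $i$-th derivation ends with \rn{app}, with premises $\Delta_i\vdash_{\tau_i}(t,u):\N_i$ and $\Gamma_i;y:\N_i;x:\M_i\vdash\D'\an s:\tau_i$. The \ih\ types $\D'\an{\lambda x.s}$ in the environment $\uplus_i\iota_i\Gamma_i;y:\sqcup_i\iota_i\N_i$. Combine the $k$ calls by \rn{delay} and conclude by \rn{app}.
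\end{proof}

\begin{lem}[Subject expansion]\label{l:Lexp}
If $t\to_{\db}t'$ and $\Gamma\vdash^nt':\sigma$, then $\Gamma\vdash^mt:\sigma$ for some $m>n$.
\end{lem}
\begin{proof}
The contractum is the subject of at least one subderivation, and we expand each of them. So let $t=\D\an{\lambda x.s}(u,y.r)$ and $t'=\sub{\sub ux\D\an s}yr$. Two uses of Lemma~\ref{l:Lsub} give derivations of
\[
\Gamma_0;y:[(\tau_i,f_i)]_{i\le k}\vdash r:\sigma,\qquad
\Pi_i;x:\M_i\vdash\D\an s:\tau_i,\qquad
\Theta_i\vdash_{\tau_i}u:\M_i
\]
of total weight $n$, with $\Gamma=\Gamma_0\uplus(\uplus_if_i\Pi_i)\uplus(\uplus_if_i\Theta_i)$.

Put $\Pi=\uplus_i\iota_i\Pi_i$. We obtain $\Pi\vdash\D\an{\lambda x.s}:\an{\M_i\to\tau_i}_{i\le k}$ from Lemma~\ref{l:Ldist}, or from a trivial derivation if $k=0$. Gathering the premises of the derivations of $u$ gives $\uplus_if_i\Theta_i\vdash_\sigma u:\#(\sqcup_if_i\M_i)$, where we use a trivial derivation if there are none. Since $[f_1,\dots,f_k]\Pi=\uplus_if_i\Pi_i$, rules \rn{fire} and \rn{app} give $\Gamma\vdash^{n+1}t:\sigma$.
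\end{proof}

\subsection{From Derivations to Reductions}

For the converse we must find a step that removes exactly one rule \rn{fire}.

\begin{defi}
An environment is \textbf{late} if each of its uses $(\tau,f)$ has $f(\eps)\ne\eps$. A derivation of $\Gamma\vdash^nt:\sigma$ is \textbf{ready} if one of the following holds:
\begin{enumerate}
\item $\sigma=\star$ and $n=0$;
\item $\sigma=\an{}$, $n=0$, and $t$ has an abstraction shape;
\item $\sigma$ is a non-empty list, $t=\D\an{\lambda x.s}$, and $\Gamma\vdash^n\lambda x.\D\an s:\sigma$.
\end{enumerate}
It \textbf{steps} if $t\to_{\db}t'$ and $\Gamma\vdash^{n-1}t':\sigma$ for some $t'$.
\end{defi}

A late environment over $\star$ or $\an{}$ is empty. If $g(\eps)=\eps$ and $g\Pi$ is late, then $\Pi$ is late.

\begin{lem}[Progress]\label{l:Lprog}
Every derivation of $\Gamma\vdash^nt:\sigma$ with $\Gamma$ late steps or is ready.
\end{lem}
\begin{proof}
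By induction on $t$. Rule \rn{var} is excluded by lateness. Derivations ending with \rn{skip} or \rn{abs} are ready. For \rn{abs0} the environment is empty, and the \ih\ on the body gives a step or $n=0$.

Let $t=t_0(u,y.r)$, with premises $\Delta\vdash_\sigma(t_0,u):\N$ and $\Gamma_0;y:\N\vdash r:\sigma$. Both $\Delta$ and $\Gamma_0$ are late. Below we apply the \ih\ only to immediate subterms that are typed exactly once. If such a subderivation steps, then so does the whole derivation. We may therefore assume each time that it is ready. We distinguish cases on the last rule of the call.

\case{\rn{delay}}
Here $\sigma=\an{\M_i\to\sigma_i}_{i\le k}$ with $k\ge1$, and $\N=\sqcup_i\iota_i\N_i$. So the environment of $r$ is late. By the \ih, $r=\D\an{\lambda x.s}$ and $\Gamma_0;y:\N\vdash\lambda x.\D\an s:\sigma$ with the same weight. This derivation ends with \rn{abs}. The maps $\iota_i$ are injective with disjoint images, so its $i$-th premise assigns exactly $\N_i$ to $y$. Combine that premise with the $i$-th premise of \rn{delay} by \rn{app}, and apply \rn{abs}. We get $\Gamma\vdash^n\lambda x.t_0(u,y.\D\an s):\sigma$, so the derivation is ready.

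\case{\rn{idle}}
By lateness, $t_0$ and $u$ are typed in empty environments. By the \ih\ their weights are $0$. Since $\N=\emp$, the \ih\ also applies to $r$, whose derivation is thus ready. If $\sigma$ is $\star$ or $\an{}$, the whole derivation is ready. Otherwise we proceed as in the previous case, with trivial calls in place of the premises of \rn{delay}.

\case{\rn{fire}}
We use the notation of the rule and show that the derivation steps at the root. The environment $\Pi$ is late, so the derivation of $t_0$ is ready and $t_0=\D\an{\lambda x.s}$. This yields derivations
\[
\Pi_i;x:\M_i\vdash\D\an s:\tau_i\quad(i\le k),\qquad\text{with }\Pi=\uplus_i\iota_i\Pi_i,
\]
whose weights add up to that of $t_0$. This holds also for $k=0$, where $\Pi$ is empty and the weight is $0$.

If all the $\M_i$ are empty, then $u$ is typed once, with type $\star$ and map $o$. Its environment is empty by lateness, and its weight is $0$ by the \ih\ Hence, whether or not the $\M_i$ are empty, the premise for $u$ splits into derivations $\Theta_i\vdash_{\tau_i}u:\M_i$ of the same total weight, with $\Theta=\uplus_if_i\Theta_i$.

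Lemma~\ref{l:Lsub} gives $\Pi_i\uplus\Theta_i\vdash\sub ux\D\an s:\tau_i$. By \rn{many} with the maps $f_i$ we get $\Delta\vdash_\sigma\sub ux\D\an s:\N$, with weight one less than the call. A last use of Lemma~\ref{l:Lsub} gives $\Gamma\vdash^{n-1}\sub{\sub ux\D\an s}yr:\sigma$.
\end{proof}

\begin{thm}[Exact measure for $\Jn$]\label{t:Jn}
For every term $t$,
\[
\len t_{\db}=\sup\{\,n\mid\emptyset\vdash^nt:\star\text{ in }\sL\,\}.
\]
In particular, $t\in\SN(\db)$ if and only if these weights are bounded, and then the greatest one is the length of a longest reduction.
\end{thm}
\begin{proof}
Given a reduction of length $n$ from $t$, expand the trivial derivation of its last term by Lemma~\ref{l:Lexp}. This gives a derivation of weight at least $n$. Conversely, a derivation of $\emptyset\vdash^nt:\star$ with $n>0$ is not ready, so it steps by Lemma~\ref{l:Lprog}. By induction on $n$, there is a reduction of length $n$ from $t$.
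\end{proof}

\subsection{Comparing $\db$ with $(\beta,\pi)$}

The inclusion $\SN(\db)\subseteq\SN(\beta,\pi)$ of~\cite{ESKP24} now has a quantitative form.

\begin{cor}\label{c:compare}
For every term $t$, $\len t^\beta_{\beta,\pi}\le\len t_{\db}$.
\end{cor}
\begin{proof}
Consider derivations without \rn{delay}. They include the trivial ones, and they are preserved by the construction of Lemma~\ref{l:Lexp} for $\beta$-steps, where $\D=\diamond$. By Theorem~\ref{t:Jn} it suffices to expand them along $\pi$-steps with the same environment, type and weight. Again root steps suffice.

A derivation of $t_0(u,y.r(u',y'.r')):\sigma$ without \rn{delay} types $r$ once, in the call $(r,u')$, say by $\Pi;y:\N'\vdash r:\theta$. This environment is transported by a map $g:\Pos(\theta)\to\Pos(\sigma)$ with $g(\eps)=\eps$. As $y$ does not occur in $u'$ or $r'$, the outer call has the form $\Delta\vdash_\sigma(t_0,u):g\N'$. It ends with \rn{idle} or \rn{fire}. Since $g\circ o=o$ and $[g\circ f_1,\dots,g\circ f_k]=g\circ[f_1,\dots,f_k]$, the same derivations of $t_0$ and $u$ give $\Delta'\vdash_\theta(t_0,u):\N'$ with $g\Delta'=\Delta$. By \rn{app}, $\Delta'\uplus\Pi\vdash t_0(u,y.r):\theta$. Using this in place of the derivation of $r$ types $t_0(u,y.r)(u',y'.r')$ as required.
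\end{proof}

\begin{exa}
The gap can be exponential. Let $t_0=\I$ and $t_{j+1}=\D_{j+1}\an\I$, where $\D_0=\diamond$ and $\D_{j+1}=t_j(z,x.z(x,\_.z(x,\_.\diamond)))$. A root $\db$-step from $\D_{j+1}\an s$ produces two copies of $\D_j\an z$, so $\len{t_j}_{\db}\ge2^j-1$. The tree of $t_{j+1}$ reaches $t_j$ through exactly one node of kind $(\mathsf b_i)$, and its other branches are variables. So $\len{t_j}^\beta_{\beta,\pi}=j$ by Theorem~\ref{t:LJ}.
\end{exa}

\section{Hardness of Exact Upper Bounds for $\Jn$}\label{s:hard}

In $\sE$ every derivation certifies an upper bound, while in $\sL$ it certifies a lower bound. We explain this difference by encoding an NP-hard problem in the choice of a schedule.

\subsection{A Scheduling Problem}

Write $\chi(P)$ for $1$ if $P$ holds and $0$ otherwise. A \textbf{scheduling instance} is an acyclic directed graph $(V,E)$ with integers $c_v(j)$, written in unary, for $v\in V$ and $j\in\{1,2,3\}$. The value of a choice of levels $\ell:V\to\{1,2,3\}$ is
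\[
\val(\ell)=\sum_{v\in V}c_v(\ell_v)+\sum_{(w,v)\in E}\chi(\ell_w>\ell_v).
\]

\begin{lem}\label{l:sched}
It is NP-hard to decide whether $\min_\ell\val(\ell)$ is at most a given integer.
\end{lem}
\begin{proof}
We reduce from unweighted three-terminal cut, which is NP-complete~\cite{DJPSY94}. Its input is a graph $(V_0,E_0)$, three distinct vertices $s_1,s_2,s_3$ and an integer $\kappa$. It asks for a map $\ell:V_0\to\{1,2,3\}$ with $\ell_{s_i}=i$ such that at most $\kappa$ edges have ends of different levels.

For each edge add three new vertices, with cost vectors $(0,1,1)$, $(0,1,2)$ and $(0,0,1)$. The arcs go from both ends of the edge to each of these three vertices, so the directed graph is acyclic. If the ends have levels $i$ and $i'$, the least contribution of a new vertex with cost vector $c$ is $\min_j\big(c(j)+\chi(i>j)+\chi(i'>j)\big)$:
\[
\begin{array}{c|cccccc}
(i,i')&(1,1)&(2,2)&(3,3)&(1,2)&(1,3)&(2,3)\\ \hline
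(0,1,1)&0&1&1&1&1&1\\
(0,1,2)&0&1&2&1&1&2\\
(0,0,1)&0&0&1&0&1&1
\end{array}
\]
Each column adds up to $(i-1)+(i'-1)+\chi(i\ne i')$. For $v\in V_0$ put $c_v(j)=-\deg(v)(j-1)$, and add $|E_0|+1$ when $v=s_i$ and $j\ne i$. The minimum value is then the size of a minimum three-terminal cut.
\end{proof}

\subsection{Encoding Schedules as Reductions}

Fix an instance, with vertices $v_1,\dots,v_N$ in topological order. Let $\alpha$ be the least integer exceeding all in-degrees and all $|c_v(j+1)-c_v(j)|$. For $j=1,2$ put $m_{v,j}=\alpha+c_v(j+1)-c_v(j)$, which is positive.

Take a variable $y_v$ for each vertex. Let $U_v$ be a list of $\alpha-1$ tests: one $T(y_w)$ for each arc $(w,v)$, and $T(\I)$ for the rest. For $j=1,2$, let $W_j$ be a list with $m_{v,j}$ copies of $T(y_v)$ for each $v$. Define
\begin{align*}
\D_v&=(\lambda\_.\I)(U_v,y_v.\diamond),\\
B&=\D_{v_1}\an{\cdots\D_{v_N}\an{G(W_1,G(W_2,z))}\cdots},\\
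t&=B\big(z,x.\lst{x,\ x(z,x'.\lst{x',x'})}\big).
\end{align*}

\begin{lem}\label{l:small}
The term $t$, and a $\sJ$-derivation for it of size $O(|t|)$, can be built in polynomial time.
\end{lem}
\begin{proof}
Give the type $\rho=[a]\to a$ to $\I$ and to each $y_v$, and the type $a$ to $z$, to the tests and to the lists. In $\D_v$, the head $\lambda\_.\I$ gets the type $\emp\to\rho$ once for each occurrence of $y_v$, and $U_v$ is typed once. The inner gate has type $\emp\to a$ and the outer one $\emp\to\emp\to a$, each $W_j$ being typed once. So $B:\emp\to\emp\to a$ has a derivation of size $O(|B|)$. Finally, $x'$ is used twice with type $a$, and $x$ three times with type $\emp\to a$. Three copies of the derivation of $B$ therefore suffice.
\end{proof}

\begin{lem}\label{l:encode}
$\len t_{\db}=C-\min_\ell\val(\ell)$, where $C=5+\sum_v(\alpha+c_v(1)+m_{v,1}+2m_{v,2})$.
\end{lem}
\begin{proof}
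By Lemmas~\ref{l:small} and~\ref{l:dbbound}, $t$ is strongly normalizing, so we need only consider reductions to normal form.

\smallskip\noindent\emph{The possible steps.}
The applications that build lists have head $z$ and never become redexes. The gates and the applications $\D_v$ are always redexes. A test $T(y_w)$ becomes one when the enclosing copy of $\D_w$ is contracted. Contracting a gate, a $\D_v$ or a test duplicates no application, and erases no application except those in its argument.

There remain the applications binding $x$ and $x'$, which are never copied or erased. The first becomes a redex exactly when the outer gate has been contracted. Call its head \emph{block} $0$. Its contraction removes one abstraction from block $0$ and makes two copies of the rest: block $1$, the first entry of the list, and block $2$, the head of the application binding $x'$. That application is a redex exactly when the inner gate has been contracted, in block $0$ or in block $2$. Its contraction replaces block $2$ in the same way by blocks $3$ and $4$.

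A reduction to normal form performs these two steps, and each of its other steps lies in one of the five blocks. Order the blocks as a tree, with $0<1$, $0<2$, $2<3$ and $2<4$. Its maximal antichains are
\[
X_1=\{0\},\qquad X_2=\{1,2\},\qquad X_3=\{1,3,4\},\qquad\text{with }|X_j|=j.
\]

\noindent\emph{Upper bound.}
For each application of $B$, the blocks in which a copy of it is contracted form an antichain. For $\D_v$, which is never erased, this antichain is maximal. Call it $X_{\ell_v}$ and give $\D_v$ the level $\ell_v$. Give the outer gate level $1$ and the inner gate level $2$. Give each test the level of the gate or $\D_v$ whose argument contains it.

An application of level $j$ can be contracted only in blocks that are less than or equal to some member of $X_j$. So it is contracted at most $j$ times. For a test $T(y_w)$, the block must also be greater than or equal to some member of $X_{\ell_w}$. When $\ell_w>j$, this leaves no block if $j=1$, and only block $1$ if $j=2$. Such a test is therefore contracted at most $j-\chi(\ell_w>j)$ times. The length of the reduction is at most
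\[
2+(1+2)+\sum_v\alpha\ell_v-\sum_{(w,v)\in E}\chi(\ell_w>\ell_v)
+\sum_v\sum_{j=1,2}m_{v,j}\big(j-\chi(\ell_v>j)\big).
\]
Since $\alpha\ell_v-\sum_{j<\ell_v}m_{v,j}=\alpha+c_v(1)-c_v(\ell_v)$, this number is $C-\val(\ell)$.

\smallskip\noindent\emph{Lower bound.}
Given any $\ell$, assign levels as above. Treat the blocks in the order $0,1,2,3,4$, performing the two copying steps after blocks $0$ and $2$. In block $i$, go through $\D_{v_1},\dots,\D_{v_N}$ and then the gates, selecting those whose level $j$ satisfies $i\in X_j$. For each one selected, contract all the reducible tests in its argument, and then the application itself. Because the order is topological, a test $T(y_w)$ is reducible at that moment whenever $i$ is greater than or equal to a member of $X_{\ell_w}$. So each of the bounds above is attained, and the reduction has length $C-\val(\ell)$.
\end{proof}

\begin{thm}[Hardness]\label{t:NP}
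Given a term $t$, a $\sJ$-derivation for it and an integer $m$, deciding whether $\len t_{\db}\ge m$ is NP-complete. It remains so for derivations of size $O(|t|)$.
\end{thm}
\begin{proof}
By Lemma~\ref{l:dbbound}, the length of a reduction and the sizes of its terms are bounded by the size of the derivation, so a reduction can be guessed and checked. Hardness follows from Lemmas~\ref{l:sched}, \ref{l:small} and~\ref{l:encode}.
\end{proof}

An \textbf{exact certification} for a reduction relation $\mathcal R$ consists of a polynomial $Q$ and a polynomial-time decidable set of triples $(t,m,\gamma)$, where $\gamma$ is a word, such that:
\begin{enumerate}
\item every triple in the set satisfies $\len t_{\mathcal R}\le m$;
\item if $t$ has a $\sJ$-derivation of size $n$, then the set contains a triple $(t,\len t_{\mathcal R},\gamma)$ with $|\gamma|\le Q(n)$.
\end{enumerate}
A tight typing system whose derivations can be checked in polynomial time, and written in space polynomial in $n$, is a special case.

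\begin{cor}\label{c:nocert}
There is an exact certification for $(\beta,\pi)$. There is none for $\db$ unless $\mathrm{NP}=\mathrm{coNP}$.
\end{cor}
\begin{proof}
For $(\beta,\pi)$ take the tree of $t$ as certificate. It determines $\len t_{\beta,\pi}$ by Theorem~\ref{t:LJ}. By Lemma~\ref{l:count} it has $O(n^2)$ nodes, each a term of size at most $n$. An exact certification for $\db$ would put the complement of the problem of Theorem~\ref{t:NP} in NP.
\end{proof}

\section{Conclusion}\label{s:conclusion}

\noindent\textbf{Contributions.}
The upper bounds of~\cite{ESKP24} have been replaced by equalities for both calculi. For $\LJ$, any tight derivation gives the numbers of $\beta$-steps and $\pi$-steps of a longest reduction, and this yields the optimal bound in terms of $\sJ$. For $\Jn$, the longest length is the greatest weight of a located derivation, and a polynomial tight system is excluded unless $\mathrm{NP}=\mathrm{coNP}$.

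\smallskip\noindent\textbf{Related works.}
Non-idempotent intersection types go back to Gardner~\cite{Gar94}, and their use for measuring execution to de Carvalho~\cite{dC18}. Bernadet and Lengrand~\cite{BL13} read the longest $\beta$-reduction of a $\lambda$-term off a derivation. Accattoli, Graham-Lengrand and Kesner~\cite{AGK20} developed tight typings, including for the maximal strategy; our neutral and final types follow their method. Normalizing a subterm just before it is erased, as in Lemma~\ref{l:tree}, is the classical way of obtaining longest reductions~\cite{RSSX99}.

Typing an abstraction by a collection of arrows is familiar from call-by-value~\cite{Ehr12}. Kesner and Peyrot~\cite{KP22} study solvability for generalized applications with quantitative types, and show that $\pi$ is sound in a call-by-value system. System $\sE$ treats the head in this way while keeping arguments call-by-name, a combination in the spirit of call-by-push-value~\cite{Lev06}. Numerical indices on multi types are used by Accattoli, Dal Lago and Vanoni~\cite{ADLV22} to measure space. Barenbaum, Bonelli and Milicich~\cite{BBM24} view derivations as representations of weak reduction sequences, which is close to the reading of $\sL$. We are not aware of earlier uses of depths to count permutations, or of positions in types to schedule distant redexes.

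\smallskip\noindent\textbf{Future work.}
We have measured lengths only. The size of normal forms could be studied with further counters, as in~\cite{AGK20}. It is also natural to ask on which side of Corollary~\ref{c:nocert} the call-by-value calculi with generalized applications lie, and how well $\len t_{\db}$ can be approximated in polynomial time from a $\sJ$-derivation.

\begin{thebibliography}{DJPSY94}

\bibitem[ADLV22]{ADLV22}
B.~Accattoli, U.~Dal Lago and G.~Vanoni.
Multi types and reasonable space.
\emph{Proc. ACM Program. Lang.} 6(ICFP), 2022.

\bibitem[AGK20]{AGK20}
B.~Accattoli, S.~Graham-Lengrand and D.~Kesner.
Tight typings and split bounds, fully developed.
\emph{J. Funct. Program.} 30, 2020. Conference version: arXiv:1807.02358.

\bibitem[BBM24]{BBM24}
P.~Barenbaum, E.~Bonelli and M.~Milicich.
Intersection types as evaluation types.
Workshop on Intersection Types and Related Systems, 2024.

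\bibitem[BL13]{BL13}
A.~Bernadet and S.~Lengrand.
Non-idempotent intersection types and strong normalisation.
\emph{Log. Methods Comput. Sci.} 9(4), 2013.

\bibitem[dC18]{dC18}
D.~de Carvalho.
Execution time of $\lambda$-terms via denotational semantics and intersection types.
\emph{Math. Struct. Comput. Sci.} 28(7), 2018.

\bibitem[DJPSY94]{DJPSY94}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour and M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM J. Comput.} 23(4):864--894, 1994.

\bibitem[Ehr12]{Ehr12}
T.~Ehrhard.
Collapsing non-idempotent intersection types.
In \emph{CSL 2012}, LIPIcs 16, 2012.

\bibitem[ESKP24]{ESKP24}
J.~Espírito Santo, D.~Kesner and L.~Peyrot.
A faithful and quantitative notion of distant reduction for the lambda-calculus with generalized applications.
\emph{Log. Methods Comput. Sci.} 20(3):10:1--10:50, 2024. arXiv:2201.04156.

\bibitem[Gar94]{Gar94}
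P.~Gardner.
Discovering needed reductions using type theory.
In \emph{TACS 1994}, LNCS 789, 1994.

\bibitem[JM00]{JM00}
F.~Joachimski and R.~Matthes.
Standardization and confluence for a lambda calculus with generalized applications.
In \emph{RTA 2000}, LNCS 1833, 2000.

\bibitem[JM03]{JM03}
F.~Joachimski and R.~Matthes.
Short proofs of normalization for the simply-typed $\lambda$-calculus, permutative conversions and Gödel's T.
\emph{Arch. Math. Logic} 42(1):59--87, 2003.

\bibitem[KP22]{KP22}
D.~Kesner and L.~Peyrot.
Solvability for generalized applications.
In \emph{FSCD 2022}, LIPIcs 228, article 18, 2022.

\bibitem[Lev06]{Lev06}
P.~B. Levy.
Call-by-push-value: decomposing call-by-value and call-by-name.
\emph{Higher-Order Symb. Comput.} 19(4), 2006.

\bibitem[Mat00]{Mat00}
R.~Matthes.
Characterizing strongly normalizing terms of a $\lambda$-calculus with generalized applications via intersection types.
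In \emph{ICALP Workshops 2000}, Carleton Scientific, 2000.

\bibitem[vP01]{vP01}
J.~von Plato.
Natural deduction with general elimination rules.
\emph{Arch. Math. Logic} 40(7):541--567, 2001.

\bibitem[RSSX99]{RSSX99}
F.~van Raamsdonk, P.~Severi, M.~H. Sørensen and H.~Xi.
Perpetual reductions in $\lambda$-calculus.
\emph{Inform. and Comput.} 149(2):173--225, 1999.

\end{thebibliography}

\end{document}
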